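# On the realization of Milnor K-theory by topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological realizations of Milnor K-theory are constructed. To a field $F$ of characteristic zero containing all roots of unity, Kucharczyk and Scholze attached a compact space $X_F$ whose connected finite-sheeted coverings correspond to the finite extensions of $F$. They asked for a space over $X_F$ whose integral cohomology is the Milnor K-theory of $F$ modulo torsion. We show that such a space exists whenever $F$ contains $\overline{\mathbb Q}$, in particular for every algebraically closed $F$. It also exists whenever $F$ has cohomological dimension at most one. The space is $\sigma$-compact and Hausdorff, the isomorphism is multiplicative, and the finite-sheeted coverings are those of $X_F$. The space is obtained from an inverse system of fibrations whose fibres are built from compact connected abelian groups with divisible character groups.

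## Introduction

The subject of this paper is the realization of the Milnor ring $K_*(F)$ of a field as the integral cohomology ring of a topological space. The main case is that of fields containing all algebraic numbers.

The problem comes from the work of R. A. Kucharczyk and P. Scholze [1]. Let $F$ be a field of characteristic zero containing all roots of unity. They constructed a compact Hausdorff space $X_F$ whose profinite fundamental group is the absolute Galois group of $F$. Its cohomology with coefficients in $\mathbb Z/n$ is the Galois cohomology of $F$. Its integral cohomology agrees in degrees $0$ and $1$ with $K_*(F)_{\rm tf}$, the Milnor ring modulo torsion. The agreement stops there, because the Steinberg relation $a\cup(1-a)=0$ fails on $X_F$. C. Deninger [2] reads this failure as a sign that $X_F$ retains too little of the additive structure of $F$.

In [1; §1] it is asked whether there is a topological space $X_F^{\rm M}$ mapping to $X_F$ with
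$$H^i(X_F^{\rm M},\mathbb Z)\cong K_i(F)_{\rm tf}\qquad\text{for all } i\ge0,$$
compatibly with the isomorphisms in degrees $0$ and $1$. The authors suggest treating algebraically closed fields first and then descending. We know of no earlier construction even for $F=\mathbb C$.

We answer the question affirmatively for every field containing $\overline{\mathbb Q}$ (Theorem 2). This settles the algebraically closed case and covers all extensions of $\mathbb C$. We also answer it for fields of cohomological dimension at most one (Theorem 3), which include all algebraic extensions of $\mathbb Q(\mu_\infty)$. Fields outside these two classes are not considered, and nothing is claimed about them. Our spaces are not asserted to be compact, but they contain compact subspaces with the required cohomology in any given range of degrees (Corollary 2).

The starting point is the paper of S. A. Grigorian and R. N. Gumerov [3]. They approximate a finite-sheeted covering of a compact connected group by coverings of Lie groups. From this they deduce that an abelian such group has only trivial coverings if its character group is divisible. We use these groups, and their iterated classifying spaces, as *fibres*. Such a fibration changes the rational cohomology of a space without changing its finite-sheeted coverings or its cohomology with finite coefficients. Approximation allows us to repeat the operation infinitely often (see §2, Proposition).

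Several other ideas are borrowed. Killing cohomology classes by principal fibrations, and gluing rational to profinite data, go back to D. Sullivan; see [4], and [5] for the related theory of affine stacks. We keep track of the fibrations in the condensed language of D. Clausen and P. Scholze [6]. Galois cochains modulo $p$ need not be formal, even for fields containing $\overline{\mathbb Q}$ [7]. So one cannot simply prescribe $K_*(F)_{\rm tf}$, with zero differential, as the cochain algebra. We do this only rationally, and the gluing rests on a truncation by weights of the kind used by J. Cirici and G. Horel [8] and C. Dupont [9] to prove formality theorems.

There are four sections. Notation and known facts are collected in Section 1. In Section 2 we approximate a prescribed cochain algebra by an inverse system. Section 3 reduces the question to a factorization of rational algebras. In Section 4 this factorization is found for the two classes of fields.

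## 1. Preliminaries

Compact spaces are Hausdorff, and the cohomology of a topological space is sheaf cohomology. We put $\mathbb T=\mathbb R/\mathbb Z$ and write $C(X,A)$ for the group of continuous mappings $X\to A$.

Throughout, $F$ is a field of characteristic zero with a fixed embedding $\iota:\mathbb Q/\mathbb Z\to F^\times$, whose image is denoted by $\mu$. Let $G=\operatorname{Gal}(\overline F/F)$ and $V=\overline F^\times/\mu$. The group $V$ is a vector space over $\mathbb Q$. Let $X_{\overline F}$ be the compact space of homomorphisms $\chi:\overline F^\times\to\mathbb S^1$ with $\chi(\iota(x))=e^{2\pi ix}$. The group $G$ acts freely on it, and $X_F=X_{\overline F}/G$.

We use the following results of [1; §§5, 7]. The space $X_F$ is connected, and its connected finite-sheeted coverings correspond to the finite extensions of $F$. For $a\in F^\times$, let $[a]\in H^1(X_F,\mathbb Z)$ be the class of the mapping $\chi\mapsto\chi(a)$. Then $a\mapsto[a]$ identifies $F^\times/\mu$ with $H^1(X_F,\mathbb Z)$. There are ring isomorphisms
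$$H^*(X_F,\mathbb Z/n)\cong H^*(G,\mathbb Z/n)\cong K_*(F)/n \tag{1}$$
which take $[a]$ to $\{a\}$, with the appropriate sign convention. The second one is the norm residue theorem of Rost and Voevodsky [10].

We call a mapping $Y\to X_F$ a *Milnor space* for $F$ if the rule
$$\{a_1,\dots,a_i\}\longmapsto [a_1]\cup\dots\cup[a_i]$$
defines a ring isomorphism $K_*(F)_{\rm tf}\to H^*(Y,\mathbb Z)$. A Milnor space has all the properties requested in [1].

An *algebra* means an $E_\infty$-algebra in the derived $\infty$-category of $\mathbb Z$. Gradings are cohomological, and limits, colimits and tensor products are derived. Algebras over $\mathbb Q$ are identified with commutative differential graded algebras. A graded-commutative $\mathbb Q$-algebra is given the zero differential. We write $M_{\mathbb Q}=M\otimes\mathbb Q$.

A complex $M$ is *rational* if its cohomology groups are $\mathbb Q$-vector spaces, or equivalently if $M/n=0$ for all $n\ge1$. For a $\mathbb Q$-vector space $W$ and $n\ge1$, the free algebra on $W[-n]$ is
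$$\operatorname{Sym}(W[-n])=\mathbb Z\oplus\bigoplus_{j\ge1}\operatorname{Sym}^j(W[-n]).$$
The $j$-th summand is the $j$-th symmetric power of $W$ for even $n$, and the $j$-th exterior power for odd $n$. It lies in degree $jn$.

We regard compact spaces as condensed anima, with a sufficiently large cardinal bound fixed once and for all. For a simplicial compact space $P_\bullet$, its colimit in condensed anima is denoted by $|P_\bullet|$. For a condensed anima $Y$, let $\mathcal C(Y)$ be the algebra $R\Gamma(Y,\mathbb Z)$, and let $\operatorname{Cov}(Y)$ be the category of its finite-sheeted coverings. These functors, like $R\Gamma(-,M)$ for any condensed abelian group $M$, take colimits to limits. We refer to this as *descent*. An extremally disconnected compact space is called *Stonean*. Four standard facts are needed.

**(A)** For compact $X$, the algebra $\mathcal C(X)$ computes sheaf cohomology, and $R\Gamma(X,\mathbb R)$ is $C(X,\mathbb R)$ in degree $0$ [6; Theorems 3.2, 3.3].

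**(B)** For Stonean $S$ we have $R\Gamma(S,M)=M(S)$, and $|P_\bullet|(S)$ is the homotopy type of the simplicial set $P_\bullet(S)$.

**(C)** Every simplicial compact space $P_\bullet$ receives a mapping from a simplicial Stonean space $S_\bullet$ such that $|S_\bullet|=|P_\bullet|$. One chooses $S_k$ inductively to map onto the relative matching space, as for any hypercovering.

**(D)** If $X=\varprojlim X_\lambda$ is an inverse limit of compact spaces, then
$$\mathcal C(X)=\varinjlim\mathcal C(X_\lambda),\qquad \operatorname{Cov}(X)=\varinjlim\operatorname{Cov}(X_\lambda).$$
The second equality is the approximation of coverings; see [3; §2] for groups and [1; §2] in general. Both equalities extend to $|\varprojlim P_{\lambda,\bullet}|$. Indeed, totalization of complexes in non-negative degrees commutes with filtered colimits, and a descent datum for a covering involves only simplicial degrees at most $2$.

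Finally, let $A$ be a compact abelian group. We denote by $K(A,n)_k$ the group of normalized $A$-valued $n$-cocycles on the simplex $\Delta^k$, which is a finite power of $A$. Put $B^nA=|K(A,n)_\bullet|$. If $A=\operatorname{Hom}(W,\mathbb T)$, then evaluation and the connecting mapping $\mathbb T\to\mathbb Z[1]$ give a canonical mapping $W[-n-1]\to\mathcal C(B^nA)$.

## 2. Approximation of a cochain algebra

In this section we show that the cochain algebra of a compact space can be changed almost at will, provided that the change is rational. No fields are involved. We begin with the fibres.

**Lemma 1.** *Let $W$ be a $\mathbb Q$-vector space, $A=\operatorname{Hom}(W,\mathbb T)$, $S$ a Stonean space and $n\ge1$. Put $P=S\times B^{n-1}A$. Then:*

*(a) the canonical mapping $C(S,\mathbb Z)\otimes\operatorname{Sym}(W[-n])\to\mathcal C(P)$ is an equivalence;*

*(b) the functor $\operatorname{Cov}(S)\to\operatorname{Cov}(P)$ is an equivalence;*

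*(c) if $n\ge2$, then $R\Gamma(P,\mathbb R)=C(S,\mathbb R)$.*

*Proof.* The space $S$ is an inverse limit of finite sets. By (D), it suffices to prove (a) and (b) when $S$ is a point.

Each term of $K(A,n-1)_\bullet$ is a compact connected abelian group $A^r$ with divisible character group $W^r$. By [3; Theorem 3], all its finite-sheeted coverings are trivial. Descent gives (b).

The integral cohomology of $A^r$ is the exterior algebra on $W^r$. So $A^r$ has the cohomology of a point modulo every prime, and by descent so has $B^{n-1}A$. Thus the mapping in (a) is an equivalence modulo every prime.

Now write $A$ as the inverse limit of the tori dual to the finitely generated subgroups $W_0\subset W$. By (D), the cohomology of $B^{n-1}A$ is the direct limit of the cohomology of the Eilenberg–MacLane spaces $K(\operatorname{Hom}(W_0,\mathbb Z),n)$. Rationally this limit is freely generated by $W$ in degree $n$. Hence the mapping in (a) is also a rational equivalence, and (a) follows.

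For $n=2$, the complex $R\Gamma(P,\mathbb R)$ is $C(S\times A^\bullet,\mathbb R)$ by (A). Integration over $A$ shows that it has cohomology only in degree $0$, where it equals $C(S,\mathbb R)$. For $n>2$, the object $B^{n-1}A$ is the colimit of a bar construction with terms $B^{n-2}(A^r)$. Induction and descent give (c). $\square$

The next lemma describes one stage of the inverse system.

**Lemma 2.** *Let $Y=|S_\bullet|$, where $S_\bullet$ is a simplicial Stonean space. Suppose that $H^0(Y,\mathbb Z)=\mathbb Z$ and $H^i(Y,\mathbb R)=0$ for $i>0$. Let $\varphi:\mathcal C(Y)\to B$ be a mapping of algebras with rational fibre $\Phi$, and let $n\ge1$.*

*Then there are a mapping of simplicial compact spaces $P_\bullet\to S_\bullet$ and an extension $\varphi':\mathcal C(Y')\to B$ of $\varphi$, where $Y'=|P_\bullet|$, with the following properties.*

*(i) The fibre $\Phi'$ of $\varphi'$ is rational. The homomorphism $H^i(\Phi)\to H^i(\Phi')$ is bijective for $i\le n$ and zero for $i=n+1$.*

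*(ii) We have $H^0(Y',\mathbb Z)=\mathbb Z$, and $\operatorname{Cov}(Y)\to\operatorname{Cov}(Y')$ is an equivalence.*

*(iii) If $n\ge2$, then $H^i(Y',\mathbb R)=0$ for $i>0$. If $n=1$ and $Y$ is a compact space, then $Y'$ is a compact space.*

*Proof.* We construct $Y'$, compute its cochains, and then compare the two fibres.

*Step 1.* Put $W=H^{n+1}(\Phi)$ and $A=\operatorname{Hom}(W,\mathbb T)$. Since $\Phi$ is rational, there is a mapping $W[-n-1]\to\Phi$ inducing the identity on $H^{n+1}$. It amounts to a mapping
$$\alpha:W[-n-1]\to\mathcal C(Y)$$
together with a null-homotopy of $\varphi\alpha$.

For Stonean $S$ the group $C(S,\mathbb T)$ is divisible. Therefore $R\Gamma(Y,A)=R\operatorname{Hom}(W,R\Gamma(Y,\mathbb T))$. The sequence $0\to\mathbb Z\to\mathbb R\to\mathbb T\to0$ and our hypothesis on $H^*(Y,\mathbb R)$ give an exact sequence
$$H^n(Y,A)\to\operatorname{Hom}\bigl(W[-n-1],\mathcal C(Y)\bigr)\to\operatorname{Ext}^{n+1}\bigl(W,H^0(Y,\mathbb R)\bigr)=0 .$$
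So $\alpha$ comes from a class in $H^n(Y,A)$. By (B), this class is represented by a continuous normalized cocycle, that is, by a simplicial mapping $c:S_\bullet\to K(A,n)_\bullet$.

Let $P_k$ be the compact space of pairs $(s,b)$, where $s\in S_k$ and $b$ is a normalized $A$-valued $(n-1)$-cochain on $\Delta^k$ with coboundary $c(s)$. On points with values in a Stonean space, $P_\bullet\to S_\bullet$ is a pullback of the standard path fibration over an Eilenberg–MacLane complex. Hence $Y'=|P_\bullet|$ is the fibre of the mapping $Y\to B^nA$. Since $H^n(S_k,A)=0$, we have
$$Y'\times_YS_k\cong S_k\times B^{n-1}A .$$

Lemma 1 and descent now give the equivalence in (ii) and the first assertion of (iii). If $n=1$ and $Y$ is a compact space, then $Y'$ is an $A$-torsor over $Y$. It is therefore a quasi-compact and quasi-separated condensed set, that is, a compact space [6; Theorem 2.16].

*Step 2.* Put $E=\operatorname{Sym}(W[-n-1])$. The mapping $\alpha$ makes $\mathcal C(Y)$ an $E$-algebra. Its canonical null-homotopy on $Y'$ gives a mapping of algebras
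$$\mathcal C(Y)\otimes_E\mathbb Z\longrightarrow\mathcal C(Y'). \tag{2}$$
We claim that (2) is an equivalence.

If $Y$ is replaced by $S_k$, then (2) becomes the equivalence of Lemma 1(a). By descent, it remains to check that $-\otimes_E\mathbb Z$ commutes with the totalization of $\mathcal C(S_\bullet)$. The $E$-module $\mathbb Z$ has the increasing exhaustive Koszul filtration, with quotients
$$E\otimes\operatorname{Sym}^j(W[-n]),\qquad j\ge0 .$$
Each $\operatorname{Sym}^j(W[-n])$ is a flat abelian group placed in a non-negative degree. Tensoring with a flat group, and forming filtered colimits, both commute with totalization of complexes in non-negative degrees. This proves the claim.

*Step 3.* By (2), the null-homotopy of $\varphi\alpha$ extends $\varphi$ to a mapping of algebras $\varphi':\mathcal C(Y')\to B$. Let $Q$ be the cone of $\mathcal C(Y)\to\mathcal C(Y')$. It is filtered with quotients $\mathcal C(Y)\otimes\operatorname{Sym}^j(W[-n])$, $j\ge1$. Thus $Q$ is rational, and
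$$H^i(Q)=0\quad (i<n),\qquad H^n(Q)=W .$$
In particular $H^0(Y',\mathbb Z)=\mathbb Z$.

There is an exact triangle $\Phi\to\Phi'\to Q$. By the definition of $\varphi'$, its connecting homomorphism $H^n(Q)\to H^{n+1}(\Phi)$ is the identity of $W$ up to sign. The long exact sequence gives (i). $\square$

Now let $X$ be a connected compact space. Let $\varphi:\mathcal C(X)\to B$ be a mapping of algebras whose fibre is rational and has no cohomology in degrees $\le1$.

First apply Lemma 2 repeatedly with $n=1$, using (A) and (C) at each stage. We obtain an inverse sequence of connected compact spaces over $X$. Let $X'$ be its limit. By (D), the mapping $\varphi$ extends to $\mathcal C(X')$, and $\operatorname{Cov}(X')=\operatorname{Cov}(X)$. The fibre of the extension is the direct limit of the successive fibres. By (i), it is rational and has no cohomology in degrees $\le2$.

Next choose a sequence $n_0,n_1,\dots$ of integers $\ge2$ in which each such integer occurs infinitely often. Starting from a Stonean hypercovering $S_{0,\bullet}$ of $X'$, apply Lemma 2 with $n=n_0,n_1,\dots$, followed each time by (C). Properties (ii) and (iii) allow the induction to continue. We obtain simplicial Stonean spaces
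$$S_{0,\bullet}\longleftarrow S_{1,\bullet}\longleftarrow S_{2,\bullet}\longleftarrow\cdots$$
and compatible mappings $\mathcal C(|S_{m,\bullet}|)\to B$ with fibres $\Phi_m$.

By (i), the groups $H^i(\Phi_m)$ vanish for $i\le2$. For each $i\ge3$, infinitely many of the homomorphisms $H^i(\Phi_m)\to H^i(\Phi_{m+1})$ are zero. Hence $\varinjlim\Phi_m=0$. For the simplicial profinite set $S_\bullet=\varprojlim_m S_{m,\bullet}$, fact (D) gives
$$\mathcal C(|S_\bullet|)\simeq B,\qquad \operatorname{Cov}(|S_\bullet|)\simeq\operatorname{Cov}(X). \tag{3}$$

It remains to pass to a topological space. Let $Y$ be the geometric realization of $S_\bullet$ formed with the face mappings only (cf. [11]). Its skeleton $Y^k$ is obtained from $Y^{k-1}$ by attaching $S_k\times\Delta^k$ along $S_k\times\partial\Delta^k$. So each $Y^k$ is compact, and $Y$ is a $\sigma$-compact paracompact Hausdorff space. The mappings $S_k\to X$ define a continuous mapping $f:Y\to X$.

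These attachments are also pushouts of condensed anima, and every compact subset of $Y$ lies in a skeleton. Collapsing the simplices therefore gives a mapping $Y\to|S_\bullet|$ over $X$. Multiplication by a simplex changes neither cohomology nor coverings, so this mapping induces equivalences on $\mathcal C$ and on $\operatorname{Cov}$.

The pair $(Y^{k+1},Y^k)$ has cohomology only in degree $k+1$. Hence $H^i(Y^k)$ is independent of $k>i$. By Milnor's $\varprojlim^1$ sequence and (A), this common value is both the sheaf cohomology and the condensed cohomology of $Y$. Similarly, a covering of $Y^2$ extends uniquely over all higher skeleta. Thus (3) applies to the topological space $Y$. Since the fibre of $\varphi$ is rational, $f$ also induces isomorphisms with coefficients in $\mathbb Z/n$.

We have proved the following.

**Proposition.** *Let $X$ be a connected compact space. Let $\varphi:\mathcal C(X)\to B$ be a mapping of algebras whose fibre is rational and has no cohomology in degrees $\le1$. Then there are a $\sigma$-compact Hausdorff space $Y$, a mapping $f:Y\to X$ and a ring isomorphism $H^*(Y,\mathbb Z)\cong H^*(B)$ which carries $f^*$ to $\varphi$.*

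*The mapping $f$ induces an equivalence on finite-sheeted coverings and isomorphisms on cohomology with coefficients in $\mathbb Z/n$. For each $k\ge2$ there is a compact subspace $Y^k\subset Y$ with the same finite-sheeted coverings as $Y$ and the same cohomology in degrees less than $k$.*

## 3. Realization theorem

In this section we reduce the existence of a Milnor space to a problem about rational algebras. We first recall a result from Hodge theory. For a smooth complex algebraic variety $U$, we write $\mathcal C(U)$ for the cochain algebra of its space of complex points.

**Theorem** ([8; §§4–6], [12]). *The functor $U\mapsto\mathcal C(U)_{\mathbb Q}$ on smooth complex varieties lifts to a functor with values in algebras in the derived $\infty$-category of graded $\mathbb Q$-vector spaces,*
$$\mathcal C(U)_{\mathbb Q}=\bigoplus_w\mathcal C_w(U).$$
*The group $H^i(\mathcal C_w(U))$ is the graded piece of weight $w$ of $H^i(U,\mathbb Q)$. It vanishes for $w>2i$. If $U$ is an algebraic torus, it vanishes for $w\ne2i$.*

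The weight bounds are Deligne's [12]. In [8], cochains are lifted to complexes of mixed Hodge structures, using [13], and the weight filtration is split over $\mathbb Q$ compatibly with tensor products. We fix such a lift and put
$$\mathcal T(U)=\bigoplus_iH^i(\mathcal C_{2i}(U)).$$
This is a graded subring of $H^*(U,\mathbb Q)$, functorial in $U$.

**Lemma 3.** *The inclusion $\mathcal T(U)\subset H^*(U,\mathbb Q)$ is induced by a natural mapping of algebras $\eta:\mathcal T(U)\to\mathcal C(U)_{\mathbb Q}$. It is an equivalence if $U$ is a torus.*

*Proof.* Consider the graded complexes $M$ with $H^i(M_w)=0$ for $2i>w$. They contain the unit and are closed under tensor products. The corresponding truncation $\tau$ is right adjoint to their inclusion, so it is lax symmetric monoidal. We obtain a natural mapping of algebras $\tau\mathcal C(U)_{\mathbb Q}\to\mathcal C(U)_{\mathbb Q}$.

By the Theorem, the source has cohomology only on the line $w=2i$, where it equals $\mathcal T(U)$. Mapping spaces between graded complexes supported on this line are discrete. These complexes thus form the ordinary tensor category of graded vector spaces, with the Koszul sign rule. So the source is, functorially, the ring $\mathcal T(U)$ with zero differential. The last assertion follows from the Theorem. $\square$

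We now approximate $X_F$ by tori. Consider the pairs $(N,L)$ in which $N$ is an open normal subgroup of $G$, and $L$ is a $G$-stable group such that
$$\mu\subset L\subset(\overline F^N)^\times$$
and $L/\mu$ is finitely generated. They form a directed set. Let $T_L$ be the complex variety of homomorphisms $L\to\mathbb C^\times$ taking $\iota(x)$ to $e^{2\pi ix}$. It is isomorphic to an algebraic torus, $G/N$ acts on it algebraically, and $H^*(T_L,\mathbb Z)=\Lambda^*(L/\mu)$.

Restriction of characters gives equivariant mappings $X_{\overline F}/N\to T_L$. Since $G/N$ acts freely on $X_{\overline F}/N$, they induce a mapping of algebras
$$\varinjlim_{(N,L)}\mathcal C(T_L)^{h(G/N)}\longrightarrow\varinjlim_N\mathcal C(X_{\overline F}/N)^{h(G/N)}=\mathcal C(X_F), \tag{4}$$
where $h$ denotes homotopy fixed points.

The mapping (4) is an equivalence. Indeed, $X_{\overline F}$ is the inverse limit both of the spaces $X_{\overline F}/N$ and of the compact forms of the tori $T_L$. By (D), the direct limits of the spectral sequences of homotopy fixed points on the two sides have the same second term, namely $H^a(G,H^b(X_{\overline F},\mathbb Z))$.

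Over $\mathbb Q$, invariants of a finite group agree with homotopy fixed points. So (4) and Lemma 3 give an equivalence of algebras
$$(\Lambda^*V)^G=\varinjlim\mathcal T(T_L)^{G/N}\xrightarrow{\ \sim\ }\mathcal C(X_F)_{\mathbb Q}. \tag{5}$$

The ring $K_*(\overline F)_{\mathbb Q}$ is the quotient of $\Lambda^*V$ by the Steinberg relations. By the usual transfer argument, its ring of $G$-invariants is $K_*(F)_{\mathbb Q}$. Hence (5) yields a mapping of algebras
$$\theta:\mathcal C(X_F)_{\mathbb Q}\longrightarrow K_*(F)_{\mathbb Q}.$$
It takes $[a]$ to $\{a\}$ and is bijective on $H^0$ and $H^1$.

**Theorem 1.** *Suppose that there is a mapping of algebras $\delta:\mathcal C(X_F)\to D$ with rational fibre such that $\delta_{\mathbb Q}$ factors through $\theta$ up to homotopy, as a mapping of algebras. Then $F$ has a $\sigma$-compact Hausdorff Milnor space $Y\to X_F$, and this mapping induces an equivalence on finite-sheeted coverings.*

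*Proof.* Use the given mapping $K_*(F)_{\mathbb Q}\to D_{\mathbb Q}$ to form the algebra
$$B=D\times_{D_{\mathbb Q}}K_*(F)_{\mathbb Q}.$$
Then $B_{\mathbb Q}=K_*(F)_{\mathbb Q}$ and $B/n=D/n$ for all $n$. The mappings $\delta$ and $\theta$, with the homotopy, define a mapping of algebras $\varphi:\mathcal C(X_F)\to B$.

It is an equivalence modulo every $n$, so its fibre is rational. That fibre therefore equals the fibre of $\varphi_{\mathbb Q}=\theta$, which has no cohomology in degrees $\le1$. Let $Y\to X_F$ be given by the Proposition, and put $H^*=H^*(Y,\mathbb Z)$. Using (1), we obtain ring isomorphisms
$$H^*\otimes\mathbb Q\cong K_*(F)_{\mathbb Q},\qquad H^*(Y,\mathbb Z/n)\cong K_*(F)/n, \tag{6}$$
both taking $[a]$ to $\{a\}$.

The ring $H^*(Y,\mathbb Z/n)$ is thus generated by the integral classes $[a]$. Consequently all Bockstein homomorphisms vanish. It follows that $H^*$ is torsion free and that $H^*/n=H^*(Y,\mathbb Z/n)$. The first isomorphism in (6) now gives inclusions of rings
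$$K_*(F)_{\rm tf}\subset H^*\subset K_*(F)_{\mathbb Q},$$
in which symbols correspond to products of the classes $[a]$.

By the second isomorphism in (6), the composition
$$K_*(F)/n\to K_*(F)_{\rm tf}/n\to H^*/n$$
is bijective. Its first arrow is surjective, so its second arrow is injective. Given $h\in H^*$, choose $n\ge1$ with $nh\in K_*(F)_{\rm tf}$. The element $nh$ vanishes in $H^*/n$, and hence lies in $nK_*(F)_{\rm tf}$. Since $H^*$ is torsion free, $h\in K_*(F)_{\rm tf}$. Thus $H^*=K_*(F)_{\rm tf}$. $\square$

## 4. Milnor spaces for two classes of fields

In this section we verify the hypothesis of Theorem 1. For a field containing $\overline{\mathbb Q}$, the algebra $D$ comes from complex varieties.

**Theorem 2.** *Let $F$ be any field containing $\overline{\mathbb Q}$. Then there are a $\sigma$-compact Hausdorff space $X_F^{\rm M}$ and a mapping $X_F^{\rm M}\to X_F$ such that cup products define a ring isomorphism*
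$$K_*(F)_{\rm tf}\cong H^*(X_F^{\rm M},\mathbb Z).$$
*The connected finite-sheeted coverings of $X_F^{\rm M}$ correspond to the finite extensions of $F$.*

*Proof.* Choose an embedding $\overline{\mathbb Q}\to\mathbb C$ taking $\iota(x)$ to $e^{2\pi ix}$. Consider the triples $(N,L,R)$ in which $(N,L)$ is as in §3, and $R\subset\overline F^N$ is a $G$-stable smooth finitely generated $\overline{\mathbb Q}$-algebra containing $L$.

Every finite subset of $\overline F$ lies in a $G$-stable finitely generated $\overline{\mathbb Q}$-algebra. That algebra becomes smooth after a suitable non-zero element and its conjugates are inverted. So the triples form a directed set which is cofinal over the pairs, and the union of the algebras $R$ is $\overline F$.

Put $U_R=\operatorname{Spec}(R\otimes_{\overline{\mathbb Q}}\mathbb C)$. Since $G$ fixes $\overline{\mathbb Q}$, the group $G/N$ acts on this smooth complex variety by algebraic automorphisms. The inclusion $L\subset R^\times$ defines an equivariant morphism $U_R\to T_L$. Define
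$$D=\varinjlim_{(N,L,R)}\mathcal C(U_R)^{h(G/N)}.$$
By (4), the morphisms $U_R\to T_L$ induce a mapping of algebras $\delta:\mathcal C(X_F)\to D$.

We claim that $\delta$ has rational fibre. Since $V$ is divisible and torsion free, $\varinjlim H^*(T_L,\mathbb Z/n)$ is $\mathbb Z/n$ in degree $0$. The comparison, base change and continuity theorems for étale cohomology [14] give
$$\varinjlim H^*(U_R,\mathbb Z/n)=H^*_{\text{ét}}(\operatorname{Spec}\overline F,\mathbb Z/n)=\mathbb Z/n .$$
The spectral sequences of homotopy fixed points now show that $\delta$ is an equivalence modulo every $n$, as claimed.

Put $\mathcal T=\varinjlim\mathcal T(U_R)$. Apply the naturality of $\eta$ to the morphisms $U_R\to T_L$, take fixed points, and pass to the direct limit. We obtain a commutative square of algebras
$$
\begin{array}{ccc}
(\Lambda^*V)^G&\xrightarrow{\ \sim\ }&\mathcal C(X_F)_{\mathbb Q}\\
\big\downarrow&&\big\downarrow{\scriptstyle\delta_{\mathbb Q}}\\
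\mathcal T^G&\longrightarrow&D_{\mathbb Q},
\end{array} \tag{7}
$$
whose top arrow is (5).

The left arrow is obtained by taking invariants of an ordinary homomorphism of graded rings $\Lambda^*V\to\mathcal T$. This homomorphism sends $a\in\overline F^\times$ to the class of the function $a:U_R\to\mathbb C^\times$, for $R$ large enough. If $a\ne0,1$, then for $R$ large enough the product of the classes of $a$ and $1-a$ is pulled back from
$$H^2(\mathbb C\setminus\{0,1\},\mathbb Q)=0 .$$
So $\Lambda^*V\to\mathcal T$ factors equivariantly through $K_*(\overline F)_{\mathbb Q}$, and the left arrow of (7) factors through $K_*(F)_{\mathbb Q}$.

By the definition of $\theta$, the mapping $\delta_{\mathbb Q}$ factors through $\theta$. Theorem 1 completes the proof. $\square$

Theorem 2 and the last assertion of the Proposition give the following statements.

**Corollary 1.** *Every algebraically closed field of characteristic zero has a Milnor space all of whose finite-sheeted coverings are trivial.*

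**Corollary 2.** *Let $F\supset\overline{\mathbb Q}$ and $k\ge3$. There is a compact Hausdorff space over $X_F$ whose profinite fundamental group is $G$ and whose integral cohomology ring agrees with $K_*(F)_{\rm tf}$ in degrees less than $k$. In particular, the Steinberg relation holds on it.*

**Example.** Let $F=\overline{\mathbb Q}(t)$. By (5), the space $X_F$ has non-zero cohomology in every degree. On the other hand, $K_i(\overline{\mathbb Q})=0$ for $i\ge2$, so Milnor's exact sequence for a rational function field gives
$$H^2(X_F^{\rm M},\mathbb Z)\cong\bigoplus_{x\in\overline{\mathbb Q}}\overline{\mathbb Q}^\times/\mu,\qquad H^i(X_F^{\rm M},\mathbb Z)=0\quad(i\ge3).$$
The two spaces nevertheless have the same finite-sheeted coverings and the same cohomology with coefficients in $\mathbb Z/n$.

For the second class of fields, we take $D$ to be a profinite completion.

**Theorem 3.** *The conclusions of Theorem 2 hold for every field $F$ of characteristic zero which contains all roots of unity and has cohomological dimension at most one. In particular, they hold for every algebraic extension of $\mathbb Q(\mu_\infty)$.*

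*Proof.* Put $D=\varprojlim_nR\Gamma(X_F,\mathbb Z/n)$. The natural mapping $\delta:\mathcal C(X_F)\to D$ has rational fibre. By (1), and since the mappings $F^\times/mn\to F^\times/n$ are surjective, $D$ has cohomology only in degrees $0$ and $1$. Moreover $H^0(D)=\widehat{\mathbb Z}$.

A point of $X_F$ gives compatible augmentations $\mathcal C(X_F)\to\mathbb Z$ and $D\to\widehat{\mathbb Z}$. Hence $\delta_{\mathbb Q}$ factors through the algebra
$$D'=D_{\mathbb Q}\times_{\widehat{\mathbb Z}\otimes\mathbb Q}\mathbb Q .$$
Its cohomology is $\mathbb Q$ in degree $0$ and a vector space $H$ in degree $1$.

Take a minimal Sullivan model of $D'$ [15; §14]. Retract its part of degree $1$ linearly onto the cocycles, and send all higher degrees to zero. This is a quasi-isomorphism onto the square-zero algebra $\mathbb Q\oplus H[-1]$. So we may identify $D'$ with that algebra.

Let $M$ be a minimal Sullivan model of $\mathcal C(X_F)_{\mathbb Q}$. By (5), the cup product
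$$\Lambda^2H^1(M)=\Lambda^2(V^G)\longrightarrow(\Lambda^2V)^G=H^2(M)$$
is injective. Therefore all generators of $M$ of degree $1$ are closed. A mapping of algebras $M\to\mathbb Q\oplus H[-1]$ is determined by its values in degree $1$, and hence by its effect on $H^1$.

Since $\theta$ is bijective on $H^1$, the same effect is produced by a composition
$$\mathcal C(X_F)_{\mathbb Q}\xrightarrow{\ \theta\ }K_*(F)_{\mathbb Q}\longrightarrow\mathbb Q\oplus K_1(F)_{\mathbb Q}[-1]\longrightarrow\mathbb Q\oplus H[-1].$$
Thus $\delta_{\mathbb Q}$ factors through $\theta$, and Theorem 1 applies. Algebraic extensions of $\mathbb Q(\mu_\infty)$ have cohomological dimension at most one by [16; Chapter II, §3.3]. $\square$

Corollary 2 leaves the following open.

**Question.** *Can the space in Theorem 2 be chosen compact, with the required cohomology in all degrees at once?*
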